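\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{\bfseries Random polytopes in spherical convex sets:\\ The wedge conjecture and containers with a great subsphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spherical convex hull of $n$ independent uniform points in a convex subset of $\Sp^d$ that contains a great subsphere. For an intersection of $j$ half-spheres in general position, $2\le j\le d$, we prove that the expected number of facets is asymptotic to $(\ln n)^{j-1}$ times a constant depending only on $d$ and $j$. This settles a conjecture of Besau, Gusakova, Reitzner, Sch\"utt, Th\"ale and Werner. The result holds for faces of every dimension and for every polyhedral container with a great subsphere, with explicit constants and an error term. We also obtain exact asymptotics for containers with a smooth cross-section and, without any regularity assumption, the order of all expected face numbers and of the missed volume. The proofs adapt the meta-cube reduction that Besau, Gusakova and Th\"ale developed for products of balls.
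\end{abstract}

\section{Introduction and results}

\subsection{Motivation and background}

Let $L_n$ be the convex hull of $n$ independent uniform points in a convex body $L\subset\RR^d$ of volume one, and let $f_k$ denote the number of $k$-dimensional faces. The growth of $\EE f_k(L_n)$ reflects the geometry of the boundary of $L$. There are two classical regimes \cite{BB,Reitzner}:
\begin{itemize}
\item[(i)] if $\partial L$ is twice continuously differentiable with positive curvature, then $\EE f_k(L_n)$ is asymptotic to $n^{\frac{d-1}{d+1}}$ times a multiple of the affine surface area of $L$;
\item[(ii)] if $L$ is a polytope, then $\EE f_k(L_n)$ is asymptotic to $(\ln n)^{d-1}$ times a multiple of the number $T(L)$ of complete flags of $L$.
\end{itemize}
A general body is described by its wet part. For a convex body $L$ of dimension $r$ put
\[
\delta_L(x):=\min\{\vol_r(L\cap H): H\ni x\text{ a closed half-space}\},\qquad w_L(t):=\vol_r\{x\in L:\delta_L(x)\le t\}.
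\]
B\'ar\'any and Larman \cite{BL} proved that, as $n\to\infty$ and $t\downarrow0$,
\begin{equation}\label{eq:BL}
\EE\vol_r(L\setminus L_n)\asymp w_L(1/n)\qquad\text{and}\qquad t\Big(\ln\frac1t\Big)^{r-1}\lesssim w_L(t)\lesssim t^{\frac2{r+1}},
\end{equation}
with the upper order attained in case (i). B\'ar\'any \cite{Barany} showed that $\EE f_k(L_n)\asymp n\,w_L(1/n)$. Wet parts of general probability measures are studied in \cite{BFGHR} and, under a doubling hypothesis, in \cite{Pafis}.

The same questions can be asked in a convex subset $W$ of the sphere $\Sp^d$. If $W$ lies in an open half-sphere, the gnomonic projection turns it into a convex body with a positive continuous density, and the behaviour is Euclidean; see \cite{BLW}. This reduction fails when $W$ contains a great subsphere, and the answers change. For the closed half-sphere, B\'ar\'any, Hug, Reitzner and Schneider \cite{BHRS} found that the expected number of facets has a finite limit. Kabluchko, Marynych, Temesvari and Th\"ale \cite{KMTT} identified the limit of the whole $f$-vector.

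Besau, Gusakova, Reitzner, Sch\"utt, Th\"ale and Werner \cite{Wedge} proposed to connect the half-sphere with the polytopal case through \emph{wedges}. These are intersections of $j\le d$ half-spheres with linearly independent normals. They conjectured that the spherical convex hull $\cP_n$ of $n$ uniform points in such a wedge satisfies
\begin{equation}\label{eq:conj}
\EE f_{d-1}(\cP_n)=c\,(\ln n)^{j-1}(1+o(1))
\end{equation}
with a positive constant $c$. They proved this for $j=2$ and orthogonal normals. To our knowledge the conjecture has remained open for $2<j<d$, and no general result is available for the other containers with a great subsphere. We prove \eqref{eq:conj} and determine the growth rate in all such containers.

\subsection{Principal results}

Let $d\ge2$ and $W=C\cap\Sp^d$, where $C\ne\RR^{d+1}$ is a closed convex cone with interior points that contains a line. After a rotation,
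\[
C=C_0\times\RR^\ell,\qquad j+\ell=d+1,\qquad 1\le j\le d,
\]
where $C_0\subset\RR^j$ is a pointed cone, which we call the \emph{meta-cone} of $W$. Fix a unit vector $p$ in the interior of the dual cone $C_0^*:=\{a:a\cdot y\ge0\text{ for all }y\in C_0\}$. The \emph{cross-section}
\[
K:=\{y\in C_0:p\cdot y=1\}
\]
is a convex body of dimension $j-1$. Three cases are worth keeping in mind.
\begin{itemize}
\item[(i)] If $j=1$, then $W$ is a half-sphere.
\item[(ii)] If $K$ is a simplex, then $W$ is a wedge as above.
\item[(iii)] If $j=d$, then $W$ is a lune with two antipodal tips, and its tangent cone at each tip is $C_0$.
\end{itemize}
As case (i) is understood, we assume $2\le j\le d$ from now on. We write
\[
\cP_n:=\pos\{X_1,\dots,X_n\}\cap\Sp^d,
\]
where $X_1,\dots,X_n$ are independent and uniform in $W$ and $\pos$ is the positive hull. Throughout, $k\in\{0,\dots,d-1\}$, and $\omega_\ell$ is the surface area of $\Sp^{\ell-1}$, with $\omega_1=2$.

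The constants involve a functional of Sylvester type. Let $g\in\RR$ and $Z_0,\dots,Z_d\in\RR^{\ell-1}$ be independent and standard Gaussian. Given $y_0,\dots,y_d\in\RR^j$, form the vectors $\xi_0:=(gy_0,Z_0)$ and $\xi_i:=(y_i,Z_i)$, $1\le i\le d$, in $\RR^d$. Let $\nu$ be the number of positive coordinates of $\xi_0$ in the basis $\xi_1,\dots,\xi_d$, with $\nu:=0$ if these vectors are dependent. Put
\[
H_k(y_1,\dots,y_d;y_0):=\EE\left[|\det(\xi_1,\dots,\xi_d)|\binom{\nu}{d-1-k}\right].
\]
Let $U_1,\dots,U_d$ be independent, with density proportional to $e^{-(u_1+\dots+u_j)^2/2}$ on $\RR^j_+$, and let $e_1,\dots,e_j$ be the standard basis of $\RR^j$. Define
\begin{equation}\label{eq:const}
M_k:=\EE H_k(U_1,\dots,U_d;e_j),\qquad \gamma:=\frac{\sqrt2\,\Gamma(\frac j2+1)}{\Gamma(\frac{j+1}2)},\qquad c_{d,j,k}:=\frac{\omega_\ell\,\gamma^d M_k}{d\,j!\,(j-1)!}.
\end{equation}

\begin{theorem}\label{thm:poly}
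If $K$ is a polytope, then $c_{d,j,k}\in(0,\infty)$ and
\[
\EE f_k(\cP_n)=c_{d,j,k}\,T(K)\,(\ln n)^{j-1}+O\big((\ln n)^{j-2}\big).
\]
In particular, \eqref{eq:conj} holds with $c=j!\,c_{d,j,d-1}$, whatever the angles between the half-spheres.
\end{theorem}

Formula \eqref{eq:const} agrees with the known cases. For $j=1$ and $k=d-1$ it evaluates to $2^{-d}d!\,\vol_d(B_2^d)^2$, the limit found in \cite{BHRS}. It also gives $c_{2,2,1}=\frac23$ and $c_{3,3,2}=\frac18$. These are twice the Euclidean constants per flag in dimensions $2$ and $3$, as the two tips in case (iii) suggest.

The next result needs no assumption on the boundary.

\begin{theorem}\label{thm:gen}
For every cross-section $K$,
\[
\EE f_k(\cP_n)\asymp\int_{1/n}^\infty\frac{w_K(t)}{t^2}\dd t .
\]
\end{theorem}

The Euclidean order for $K$ is $w_K(t)/t$ at $t=1/n$. Thus a great subsphere integrates this quantity over all coarser scales with respect to $\mathrm dt/t$, and the dimension of the subsphere affects only the constants. For polytopes the integration produces one more logarithm. For smooth cross-sections the finest scale dominates, and we can again find the limit.

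\begin{theorem}\label{thm:smooth}
Let $j\ge3$ and suppose that the relative boundary $\partial K$ is of class $C^2$ with Gauss curvature $\kappa>0$. Let $\alpha:=\sigma_d(W)/\sigma_d(\Sp^d)$, where $\sigma_d$ is spherical Lebesgue measure. Then
\[
\lim_{n\to\infty}\Big(\frac n\alpha\Big)^{-\frac{j-2}j}\EE f_k(\cP_n)=b_{d,j,k}\int_{\partial K}\kappa(x)^{\frac1j}\,|x|^{2-j}\,\mathcal H^{j-2}(\mathrm dx),
\]
where $b_{d,j,k}\in(0,\infty)$ depends only on $d$, $j$ and $k$.
\end{theorem}

\begin{corollary}\label{cor}
The following statements hold.
\begin{itemize}
\item[(A)] The missed volume satisfies $\EE\sigma_d(W\setminus\cP_n)\asymp\frac1n\int_{1/n}^\infty w_K(t)t^{-2}\dd t$. If $K$ is a polytope, it is asymptotic to $c_{d,j,0}\,T(K)\,\sigma_d(W)\,(\ln n)^{j-1}/n$.
\item[(B)] If $j\ge3$, then $(\ln n)^{j-1}\lesssim\EE f_k(\cP_n)\lesssim n^{\frac{j-2}j}$. Among the containers with a great subsphere, only the half-sphere has bounded expected face numbers.
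\item[(C)] Let $j\ge 3$ and let $K$ be an affine image of a product of Euclidean balls. Suppose that the largest dimension $D$ of a factor occurs exactly $s$ times. Then
\[
\EE f_k(\cP_n)\asymp\begin{cases}n^{\frac{D-1}{D+1}}(\ln n)^{s-1}&\text{if }D\ge2,\\ (\ln n)^{s}&\text{if }D=1.\end{cases}
\]
\end{itemize}
\end{corollary}

Our method comes from the work of Besau, Gusakova and Th\"ale \cite{BGT} on products of balls. They use polyspherical coordinates and the rotational symmetry of each Euclidean block to collapse that block to one coordinate. Caps become weighted caps of a meta-cube, their contents are comparable to products, and an integral of Affentranger--Wieacker type \cite{AW} yields the rate. We apply this reduction to the block $\RR^\ell$, which we equip with a Gaussian weight. The product formula for caps then holds in each flag chamber of the meta-cone.

To pass from orders to constants we use a rescaling in each chamber. Decompositions along flags go back to Sch\"utt \cite{Schutt} and to B\'ar\'any and Buchta \cite{BB}. To treat all face numbers at once we use the classical description of the $h$-vector by vertex indices \cite[Sec.~8.3]{Ziegler}. The constant $M_{d-1}$ generalises the expected determinant that appears in \cite{Wedge}.

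Section \ref{sec:prelim} collects the analytic and combinatorial tools. Section \ref{sec:meta} carries out the reduction to the meta-cone and estimates its caps. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:open} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $A\lesssim B$ or $A=O(B)$ for bounds whose constants depend only on $W$ and on fixed auxiliary choices such as $p$. They never depend on $n$ or on a variable of integration. The relation $A\asymp B$ means $A\lesssim B\lesssim A$. We assume that $n$ is large. We put
\[
G(t):=\int_t^\infty e^{-s^2/2}\dd s,\qquad \mu_i:=\int_0^\infty s^ie^{-s^2/2}\dd s,\qquad \Psi(t):=t^de^{-ct},
\]
where the constant $c>0$ may decrease from line to line. Note that $\gamma=j\mu_{j-1}/\mu_j$. A point $y\in C_0$ is written as $y=rx$ with $r\ge0$ and $x\in K$, so that $\mathrm dy=r^{j-1}\dd r\dd x$.

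\subsection{The Blaschke--Petkantschin formula in polyspherical coordinates}

\begin{proposition}\label{prop:BP}
For measurable $f:(\RR^{d+1})^d\to[0,\infty)$,
\[
\int f=\frac12\int_{\Sp^{\ell-1}}\int_{\RR^j}\int_{(\RR^j\times b^\perp)^d}f(\bx_1,\dots,\bx_d)\,\big|\det\big((y_i,z_i)_{i=1}^d\big)\big|\prod_{i=1}^d\mathrm dy_i\dd z_i\;\mathrm da\dd b,
\]
where $b^\perp\subset\RR^\ell$ and $\bx_i:=(y_i,\,z_i+(a\cdot y_i)b)$.
\end{proposition}

\begin{proof}
The linear Blaschke--Petkantschin formula \cite[Thm.~7.2.1]{SW} states that
\[
\int f=\frac12\int_{\Sp^d}\int_{(w^\perp)^d}f\,\nabla_d\;\mathrm d\bx_1\cdots\mathrm d\bx_d\;\sigma_d(\mathrm dw),
\]
where $\nabla_d$ is the volume of the parallelepiped spanned by $\bx_1,\dots,\bx_d$. Write $w=(a,-b)/\sqrt{1+|a|^2}$ with $a\in\RR^j$ and $b\in\Sp^{\ell-1}$. Radial projection from the cylinder gives $\sigma_d(\mathrm dw)=(1+|a|^2)^{-(d+1)/2}\dd a\dd b$. The map $(y,z)\mapsto(y,z+(a\cdot y)b)$ from $\RR^j\times b^\perp$ onto $w^\perp$ has Jacobian $\sqrt{1+|a|^2}$. This factor occurs once for each $\bx_i$ and once in $\nabla_d$, so all powers of $1+|a|^2$ cancel.
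\end{proof}

\subsection{Counting faces through facets}

\begin{lemma}\label{lem:index}
Let $\bx_1,\dots,\bx_n\in\RR^{d+1}$ lie in an open linear half-space, and let any $d+1$ of them be linearly independent. Let $v$ be an interior point of $Q:=\pos\{\bx_1,\dots,\bx_n\}$. Let $v'$ be such that $v$, $v'$ and any $d-1$ of the $\bx_i$ are linearly independent. For a facet $F$ of $Q$, let $v_F$ be the point where the line $v'+\RR v$ meets the linear span of $F$. Let $\nu(F)$ be the number of positive coefficients of $v_F$ with respect to the $d$ generators of $F$. Then
\[
f_k(Q\cap\Sp^d)=\sum_F\binom{\nu(F)}{d-1-k}.
\]
\end{lemma}

\begin{proof}
The set $\{w\in Q^*:w\cdot v=1\}$ is a simple $d$-polytope. Its vertices are the normalised inner normals $w_F$, and it has $f_k(Q\cap\Sp^d)$ faces of dimension $d-1-k$. Write $v_F=v'-(w_F\cdot v')v=\sum c_i\bx_i$, where the sum runs over the generators of $F$. By assumption all $c_i\neq0$. If $F_i$ is the other facet through the ridge of $F$ opposite to $\bx_i$, then
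\[
w_{F_i}\cdot v'-w_F\cdot v'=w_{F_i}\cdot v_F=c_i\,(w_{F_i}\cdot\bx_i),\qquad w_{F_i}\cdot\bx_i>0.
\]
So the functional $w\mapsto w\cdot v'$ is non-constant on every edge, and it increases along exactly $\nu(F)$ edges leaving $w_F$. It has a unique minimiser on each face, and $w_F$ is the minimiser of exactly $\binom{\nu(F)}{d-1-k}$ faces of dimension $d-1-k$.
\end{proof}

\subsection{Integral asymptotics}

Let $\lambda$ be Lebesgue measure on $[0,\infty)$ plus a unit mass at $0$.

\begin{lemma}\label{lem:int}
\begin{itemize}
\item[(1)] For fixed $r\in\mathbb N$ and $c_1,\dots,c_r>0$, uniformly in $0<t\le n$,
\[
\int\Psi\big(te^{-c_1\tau_1-\dots-c_r\tau_r}\big)\,\lambda^{\otimes r}(\mathrm d\tau)\lesssim(\ln n)^{r-1}.
\]
\item[(2)] For fixed $\beta>0$,
\[
\int_{1<s_1<\dots<s_j}\Big(\frac{\beta n}{s_1\cdots s_j}\Big)^de^{-\frac{\beta n}{s_1\cdots s_j}}\prod_{i=1}^j\frac{\mathrm ds_i}{s_i}=\frac{(d-1)!}{j!\,(j-1)!}(\ln n)^{j-1}+O\big((\ln n)^{j-2}\big).
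\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) For an integer $q\ge0$, the set $\{q\le\sum c_i\tau_i<q+1\}$ has measure $O((1+q)^{r-1})$. On this set the integrand is $O(e^{-|q-\ln t|})$. Now sum over $q$.

(2) By symmetry, the integral is $1/j!$ times the integral over $(1,\infty)^j$. With $t=\beta n/(s_1\cdots s_j)$, the latter equals
\[
\frac1{(j-1)!}\int_0^{\beta n}t^{d-1}e^{-t}\Big(\ln\frac{\beta n}t\Big)^{j-1}\dd t .
\]
Expanding the power of the logarithm gives the claim.
\end{proof}

\section{Reduction to the meta-cone and geometric estimates}\label{sec:meta}

\subsection{The reduction formula}

Positive multiples of the points $X_i$ have the same positive hull. We may therefore take the $X_i$ to be standard Gaussian vectors conditioned to lie in $C$. The Gaussian measure of $C$ is $\alpha$, and the components of $X_i$ in $C_0$ and in $\RR^\ell$ are independent.

Put $N:=\alpha(2\pi)^{(j+1)/2}$ and fix a point $x_*$ in the relative interior of $K$. For $a\in\RR^j$ with $a\cdot x_*\neq0$, define
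\begin{align}
P(a)&:=\frac1N\int_{C_0}e^{-|y|^2/2}\,G(a\cdot y)\dd y,\label{eq:P}\\
J_k(a)&:=\frac1{N^d}\int_{C_0^d}H_k\Big(y_1,\dots,y_d;\frac{x_*}{a\cdot x_*}\Big)\prod_{i=1}^de^{-(|y_i|^2+(a\cdot y_i)^2)/2}\dd y_i .\label{eq:J}
\end{align}
For every $b\in\Sp^{\ell-1}$, the number $P(a)$ is the probability that $X_1$ falls in the cap $\{(y,z):a\cdot y\le b\cdot z\}$.

We shall use two properties of $H_k$. For invertible $A:\RR^j\to\RR^j$,
\begin{equation}\label{eq:H}
\begin{gathered}
H_k(Ay_1,\dots,Ay_d;Ay_0)=|\det A|\,H_k(y_1,\dots,y_d;y_0),\\
0\le H_k(y_1,\dots,y_d;y_0)\lesssim\sum_{I\subset\{1,\dots,d\},\,|I|=j}|\det(y_i)_{i\in I}| .
\end{gathered}
\end{equation}
The first holds because $\nu$ is invariant under linear maps. The second is Laplace's expansion of the determinant.

\begin{lemma}\label{lem:red}
Put $I_n(a):=\omega_\ell\binom nd(1-P(a))^{n-d}J_k(a)$. Then
\[
\EE f_k(\cP_n)=\int_{\RR^j}I_n(a)\dd a+O(e^{-cn}).
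\]
\end{lemma}

\begin{proof}
Let $v:=(x_*,0)$ and $v':=(0,Z)$, where $Z$ is an independent standard Gaussian vector in $\RR^\ell$. The half-space and independence assumptions of Lemma \ref{lem:index} hold almost surely. There are $d+1$ small balls in $C$ such that $v$ is interior to the positive hull of any choice of one point from each. So $v$ is interior to $\pos\{X_1,\dots,X_n\}$ except with exponentially small probability. Both sides of the identity in Lemma \ref{lem:index} are almost surely defined and are $O(n^d)$. Their expectations therefore differ by $O(e^{-cn})$.

The expectation of the sum over facets is $\binom nd$ times the expected contribution of $X_1,\dots,X_d$. We compute it with Proposition \ref{prop:BP}. If these points span the hyperplane $\{a\cdot y=b\cdot z\}$, they generate a facet with probability $(1-P(a))^{n-d}+(1-P(-a))^{n-d}$. The two terms contribute equally, by the symmetry $(a,b)\mapsto(-a,-b)$, and this cancels the factor $\frac12$.

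In the coordinates of Proposition \ref{prop:BP}, the density of $X_i$ at $\bx_i$ is
\[
N^{-1}e^{-(|y_i|^2+(a\cdot y_i)^2)/2}\,\mathbf 1\{y_i\in C_0\}
\]
times the standard Gaussian density of $z_i\in b^\perp$. The point $v_F$ has coordinates
\[
\Big((b\cdot Z)\frac{x_*}{a\cdot x_*},\;Z-(b\cdot Z)b\Big).
\]
Here $b\cdot Z$ and $Z-(b\cdot Z)b$ are independent and standard Gaussian in $\RR$ and $b^\perp$. Integrating over $z_1,\dots,z_d$ and $Z$ thus produces $H_k$ as in \eqref{eq:J}. The result does not depend on $b$, and integration over $b$ gives $\omega_\ell$.
\end{proof}

\subsection{Geometry of meta-caps}

For $\theta\in p^\perp$ let $\psi_\theta(x):=\theta\cdot x-\min_{x'\in K}\theta\cdot x'$. Every $a\in\RR^j$ corresponds to exactly one pair $(\theta,m)\in p^\perp\times\RR$ with
\[
a\cdot x=m+\psi_\theta(x)\quad\text{for }x\in K,
\]
and $\mathrm da=\mathrm d\theta\dd m$. We set
\[
h:=1+|m|,\qquad V:=\vol_{j-1}\{x\in K:\psi_\theta(x)\le h\}.
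\]
Let $x_0\in K$ be a zero of $\psi_\theta$. A homothety with centre $x_0$ shows that
\begin{equation}\label{eq:doubling}
\vol_{j-1}\{\psi_\theta\le qt\}\le q^{j-1}\vol_{j-1}\{\psi_\theta\le t\}\qquad\text{for }q\ge1,\ t>0.
\end{equation}
Splitting $K$ according to the dyadic size of $\psi_\theta/t$, we deduce
\begin{equation}\label{eq:dyadic}
\int_K(t+\psi_\theta(x))^{-j}\dd x\lesssim t^{-j}\vol_{j-1}\{\psi_\theta\le t\}.
\end{equation}

\begin{lemma}\label{lem:cap}
We have
\[
I_n(a)\lesssim\begin{cases}h^{-j}V\,\Psi(nh^{-j}V)&\text{if }m\ge-1,\\ h^{-(d+1)}V\,\Psi(nV)&\text{if }m<-1.\end{cases}
\]
\end{lemma}

\begin{proof}
Since $(1-P)^{n-d}\le e^{-nP/2}$, it suffices to prove
\begin{align*}
P(a)&\gtrsim h^{-j}V,& J_k(a)&\lesssim(h^{-j}V)^{d+1}&&\text{if }m\ge-1,\\
P(a)&\gtrsim V,& J_k(a)&\lesssim(V/h)^{d+1}&&\text{if }m<-1.
\end{align*}
If $m\ge-1$, restrict \eqref{eq:P} to the points $y=rx$ with $r\le1/h$ and $\psi_\theta(x)\le h$. There $a\cdot y\le2$ and $|y|\lesssim1$, which gives the bound on $P(a)$. If $m<-1$, restrict to $r\le1$ and $\psi_\theta(x)\le h/2$. There $a\cdot y\le0$, and \eqref{eq:doubling} gives the bound.

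For $J_k$, put $\|y\|:=\max\{p\cdot y,|a\cdot y|\}$ and $S:=\{y\in C_0:\|y\|\le1\}$. The set $S$ is convex and contains $0$, so
\[
|\det(y_i)_{i\in I}|\le j!\,\vol_j(S)\prod_{i\in I}\|y_i\|.
\]
Moreover, $\|y\|^2\le|y|^2+(a\cdot y)^2$ and $\vol_j\{y\in C_0:\|y\|\le t\}=t^j\vol_j(S)$. With \eqref{eq:H} this yields $J_k(a)\lesssim\vol_j(S)^{d+1}$.

It remains to estimate $\vol_j(S)$. Let $S':=\{y\in C_0:p\cdot y\le1,\ a\cdot y\le1\}\supset S$. If $rx\in S'$, then $r(h+\psi_\theta(x))\le1+h-m$. So \eqref{eq:dyadic} gives
\[
\vol_j(S')\lesssim(1+h-m)^jh^{-j}V.
\]
For $m\ge-1$ we have $1+h-m\le4$, and we are done.

For $m<-1$ we have $1+h-m=2h$, so $\vol_j(S')\lesssim V$. Consider the sets $(1-t)S+tx_0$ for $t=3i/|m|$ and integers $0\le i\le|m|/6$. They lie in $S'$, and each has volume at least $2^{-j}\vol_j(S)$. They are disjoint, because $|a\cdot y+3i|\le1$ on the $i$th set. Hence $\vol_j(S)\lesssim V/h$.
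\end{proof}

\subsection{From caps to points}

The next lemma converts an integral over caps into an integral over points. Its ingredients are Macbeath regions, as in \cite{BL}, and polarity, which is used for counting caps in \cite{AAFM}. For $\eta\in p^\perp$ let
\[
K_\eta:=\{x\in K:\psi_\eta(x)\le1\},\qquad v(\eta):=\vol_{j-1}(K_\eta).
\]

\begin{lemma}\label{lem:count}
We have $\displaystyle\int_{p^\perp}v(\eta)\min\{1,nv(\eta)\}\dd\eta\lesssim\int_K\min\{n,1/\delta_K(x)\}\dd x$.
\end{lemma}

\begin{proof}
Let $M(x):=(K-x)\cap(x-K)\subset p^\perp$. By central symmetry, $\vol_{j-1}(M(x))\le2\delta_K(x)$.

Let $o$ be the centroid of $K_\eta$ and put $K_\eta':=o+\frac12(K_\eta-o)$. For $x\in K'_\eta$ we have $\frac12(K_\eta-o)\subset K-x$. Minkowski's inclusion $-(K_\eta-o)\subset(j-1)(K_\eta-o)$ then shows that $M(x)\supset\frac1{2(j-1)}(K_\eta-o)$. Also $\delta_K(x)\le v(\eta)$, since $K_\eta$ is a cap containing $x$. Therefore
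\[
v(\eta)\asymp\vol_{j-1}(M(x))\asymp\delta_K(x)\qquad\text{for }x\in K'_\eta .
\]
If $x\in K_\eta$, then $\eta\cdot(x-x')\le1$ for all $x'\in K$. So $\eta$ belongs to the polar body of $M(x)$. By the Blaschke--Santal\'o inequality, this polar body has volume $O(1/\vol_{j-1}(M(x)))$. Thus, for fixed $x$, the set of all $\eta$ with $x\in K'_\eta$ has measure $O(1/\delta_K(x))$.

Now replace the first factor $v(\eta)$ in the integral by $2^{j-1}\int_K\mathbf 1\{x\in K_\eta'\}\dd x$ and apply Fubini's theorem.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:gen}}

Since $\cP_n$ is almost surely simplicial, $f_0\le(k+1)f_k$ and $f_k\le\binom d{k+1}f_{d-1}$. Also,
\[
\int_K\min\{n,1/\delta_K(x)\}\dd x=\int_{1/n}^\infty\frac{w_K(t)}{t^2}\dd t .
\]
It suffices to bound $\EE f_{d-1}$ from above and $\EE f_0$ from below by multiples of the left-hand side.

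For the upper bound, use Lemmas \ref{lem:red} and \ref{lem:cap} and substitute $\theta=h\eta$. Then $V=v(\eta)$ and $\mathrm d\theta=h^{j-1}\dd\eta$, so
\[
\int_{\RR^j}I_n(a)\dd a\lesssim\int_{p^\perp}v(\eta)\left[\int_1^\infty\Psi\big(nh^{-j}v(\eta)\big)\frac{\mathrm dh}h+\Psi(nv(\eta))\int_1^\infty h^{j-d-2}\dd h\right]\mathrm d\eta .
\]
The last integral over $h$ converges because $j\le d$. The bracket is $O(\min\{1,nv(\eta)\})$, and Lemma \ref{lem:count} gives the upper bound.

For the lower bound we start from
\begin{equation}\label{eq:efron}
\EE f_0(\cP_n)=n\,\mathbb P\big(X_n\notin\pos\{X_1,\dots,X_{n-1}\}\big).
\end{equation}
Condition on $X_n=(rx,z)$, where $x$ is in the relative interior of $K$ and $|z|\ge1$. A minimal cap through $x$ can be written as $K_\eta$ with $\psi_\eta(x)=1$ and $v(\eta)=\delta_K(x)$. Put $b:=z/|z|$, and define $a$ by $a\cdot x'=(1+\psi_\eta(x'))/(2r)$ for $x'\in K$. Then $a\cdot rx=1\le b\cdot z$, so $X_n$ lies in the cap determined by $(a,b)$. By \eqref{eq:P} and \eqref{eq:dyadic},
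\[
P(a)\lesssim\int_K(a\cdot x')^{-j}\dd x'\lesssim r^j\delta_K(x).
\]
Hence, for a small constant $c'>0$, the condition $r^j\le\min\{1,c'/(n\delta_K(x))\}$ implies $P(a)\le1/n$. In that case the other $n-1$ points avoid the cap with probability at least $1/e$, and then $X_n$ is outside their positive hull. The probability that $X_n$ satisfies these conditions is at least a constant times $\int_K\min\{1,1/(n\delta_K(x))\}\dd x$. Together with \eqref{eq:efron}, this proves the lower bound.\qed

\subsection{Proof of Theorem \ref{thm:poly}}

\subsubsection*{Step 1: Flag chambers and the product formula}

For a face $F$ of $C_0$ let $F^\diamond:=C_0^*\cap F^\perp$ be the conjugate face. Choose $p_F$ in the relative interior of $F^\diamond$ for $F\ne C_0$, and choose $q_F\in K$ in the relative interior of $F$ for $F\neq\{0\}$. We take $p_{\{0\}}=p$ and $q_{C_0}=x_*$.

There are $T(K)$ flags $\{0\}=F_0\subset F_1\subset\dots\subset F_j=C_0$ with $\dim F_i=i$. For one of them, write $p_i:=p_{F_{i-1}}$ and $q_i:=q_{F_i}$ for $1\le i\le j$. Then
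\begin{equation}\label{eq:tri}
p_l\cdot q_i>0\ \text{ for }l\le i,\qquad p_l\cdot q_i=0\ \text{ for }l>i .
\end{equation}
In particular, $\Delta:=|\det(p_1,\dots,p_j)|>0$. For $l\le i$ the vector $p_i$ lies in $F_{l-1}^\diamond$, and $p_l$ lies in the relative interior of this face. Hence
\begin{equation}\label{eq:mono}
0\le p_i\cdot y\lesssim p_l\cdot y\qquad\text{for }y\in C_0\text{ and }l\le i .
\end{equation}
The cones $\pos\{p_2,\dots,p_j\}$ of all flags form a barycentric subdivision of $\partial C_0^*$. Every line parallel to $p$ meets $\partial C_0^*$ exactly once. So, up to null sets, $\RR^j$ is the disjoint union of the $T(K)$ \emph{chambers}
\[
\Big\{a=\sum_{i=1}^js_ip_i:\ s_1\in\RR,\ s_2,\dots,s_j\ge0\Big\}.
\]
By Lemma \ref{lem:red}, it suffices to show that the integral of $I_n$ over each chamber is $c_{d,j,k}(\ln n)^{j-1}+O((\ln n)^{j-2})$.

Fix a chamber. In it, $\mathrm da=\Delta\dd s$, $m=s_1$ and $\psi_\theta(x)=\sum_{i\ge2}s_i\,p_i\cdot x$. Put $t_0:=1$ and $t_i:=\max\{1,|s_1|,s_2,\dots,s_i\}$ for $i\ge1$, so that $t_1\asymp h$. We claim that
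\begin{equation}\label{eq:prod}
V\asymp\prod_{i=2}^j\frac{t_1}{t_i}.
\end{equation}
The functions $p_2\cdot x,\dots,p_j\cdot x$ are affine coordinates on $K$. By \eqref{eq:mono}, they satisfy $0\le p_i\cdot x\lesssim t_1/t_i$ on $\{\psi_\theta\le h\}$, which gives the upper bound. By \eqref{eq:tri}, $\psi_\theta(q_1)=0$ and $\psi_\theta(q_i)\lesssim t_i$. So, for a small constant $c'>0$, the cap contains the simplex with vertices $q_1$ and $q_1+c'(t_1/t_i)(q_i-q_1)$, $2\le i\le j$. This gives the lower bound.

\subsubsection*{Step 2: The negligible regions}

Put $\tau_i:=\ln(t_i/t_{i-1})\ge0$. For $i\ge2$ and fixed $s_1,\dots,s_{i-1}$, the image of the measure $\mathrm ds_i/t_i$ under $s_i\mapsto\tau_i$ is $\lambda$. For $i=1$, the image of $\mathrm ds_1/t_1$ on $[-1,\infty)$ is at most $2\lambda$.

By Lemma \ref{lem:cap}, \eqref{eq:prod} and Lemma \ref{lem:int}(1), the region $s_1<-1$ contributes at most a constant times
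\[
\int_1^\infty t_1^{j-d-2}\dd t_1\int\Psi\big(ne^{-\sum_{i\ge2}(j-i+1)\tau_i}\big)\,\lambda^{\otimes(j-1)}(\mathrm d\tau)\lesssim(\ln n)^{j-2}.
\]
For $s_1\ge-1$, Lemma \ref{lem:cap} and \eqref{eq:prod} give
\[
I_n(a)\dd a\lesssim\Psi\Big(\frac n{t_1\cdots t_j}\Big)\prod_{i=1}^j\frac{\mathrm ds_i}{t_i}.
\]
For every $l$ we have
\begin{equation}\label{eq:err}
\int_{\{s_1\ge-1\}}e^{-\tau_l}\,\Psi\Big(\frac n{t_1\cdots t_j}\Big)\prod_{i=1}^j\frac{\mathrm ds_i}{t_i}\lesssim(\ln n)^{j-2}.
\end{equation}
To see this, note that $t_1\cdots t_j=e^{\sum_i(j-i+1)\tau_i}$. Fix $\tau_l$, apply Lemma \ref{lem:int}(1) to the other $j-1$ variables, and use $\int e^{-\tau_l}\lambda(\mathrm d\tau_l)=2$.

Let $\varepsilon:=\max_le^{-\tau_l}$, and fix a small constant $\varepsilon_0\in(0,1)$. By \eqref{eq:err}, the region where $s_1\ge-1$ and $\varepsilon>\varepsilon_0$ contributes $O((\ln n)^{j-2})$. We are left with
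\[
R:=\{s:\ s_1\ge-1,\ \varepsilon\le\varepsilon_0\}.
\]
On $R$ we have $t_i=s_i$, $1<s_1<\dots<s_j$ and $\varepsilon=\max\{1/s_1,s_1/s_2,\dots,s_{j-1}/s_j\}$.

\subsubsection*{Step 3: Rescaling to the orthant}

For $s\in R$ define matrices $A$ and $B$ by
\[
Ae_i:=\frac{q_i}{a\cdot q_i},\qquad B_{li}:=\frac{s_l\,p_l\cdot q_i}{a\cdot q_i}.
\]
Write $\Sigma u:=u_1+\dots+u_j$. By \eqref{eq:tri} we have $a\cdot q_i\asymp s_i$, so $\|A\|\lesssim\varepsilon$. Moreover, $B=\mathrm{Id}+O(\varepsilon)$, and the columns of $B$ sum to one. Directly from the definitions,
\[
a\cdot Au=\Sigma u=\Sigma Bu,\qquad Ae_j=\frac{x_*}{a\cdot x_*},\qquad (Bu)_l=s_l\,p_l\cdot Au .
\]
Since $q_i\in C_0$ and $p_l\in C_0^*$, it follows that
\[
\RR^j_+\subset A^{-1}C_0\subset B^{-1}\RR^j_+,\qquad|\det A|=\frac{|\det B|}{\Delta s_1\cdots s_j}=\frac{1+O(\varepsilon)}{\Delta s_1\cdots s_j}.
\]
On $B^{-1}\RR^j_+$ we have $|u|\lesssim\Sigma u$, and hence $0\le1-e^{-|Au|^2/2}\lesssim\varepsilon^2(\Sigma u)^2$. The part of $B^{-1}\RR^j_+\setminus\RR^j_+$ where $\Sigma u\le t$ has volume $(|\det B|^{-1}-1)t^j/j!=O(\varepsilon t^j)$. By \eqref{eq:H}, $H_k(u^{(1)},\dots,u^{(d)};e_j)\lesssim\prod_i(1+\Sigma u^{(i)})$ on $(B^{-1}\RR_+^j)^d$.

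Now substitute $y=Au$ in \eqref{eq:P} and \eqref{eq:J}. The last three estimates show that replacing $A^{-1}C_0$ by $\RR^j_+$, and $e^{-|Au|^2/2}$ by $1$, changes the integrals over $u$ by $O(\varepsilon)$. We have
\[
\int_{\RR^j_+}G(\Sigma u)\dd u=\frac{\mu_j}{j!},\qquad\int_{\RR^j_+}e^{-(\Sigma u)^2/2}\dd u=\frac{\mu_{j-1}}{(j-1)!}=\gamma\,\frac{\mu_j}{j!}.
\]
With $P_0:=\mu_j/(j!\,N\Delta\,s_1\cdots s_j)$ we therefore obtain
\begin{equation}\label{eq:local}
P(a)=P_0(1+O(\varepsilon)),\qquad J_k(a)\dd a=(\gamma P_0)^d\big(M_k+O(\varepsilon)\big)\prod_{i=1}^j\frac{\mathrm ds_i}{s_i}.
\end{equation}

\subsubsection*{Step 4: Conclusion}

On $R$ we have $P_0\lesssim1/s_1\le\varepsilon$. If $\varepsilon_0$ is small enough, then \eqref{eq:local} implies
\[
\big|(1-P(a))^{n-d}-e^{-nP_0}\big|\lesssim\varepsilon\,(1+nP_0)\,e^{-nP_0/2}.
\]
By \eqref{eq:err}, all terms carrying a factor $\varepsilon$ integrate to $O((\ln n)^{j-2})$. Since $\binom nd=\frac{n^d}{d!}(1+O(1/n))$, the region $R$ contributes
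\[
\frac{\omega_\ell\gamma^dM_k}{d!}\Big(1+O\Big(\frac1n\Big)\Big)\int_R(nP_0)^de^{-nP_0}\prod_{i=1}^j\frac{\mathrm ds_i}{s_i}+O\big((\ln n)^{j-2}\big).
\]
By \eqref{eq:err} again, we may enlarge $R$ to $\{1<s_1<\dots<s_j\}$ with the same error. Lemma \ref{lem:int}(2) then gives $c_{d,j,k}(\ln n)^{j-1}+O((\ln n)^{j-2})$, as required.

The constant is finite by \eqref{eq:H}. It is positive because Theorem \ref{thm:gen} and \eqref{eq:BL} give $\EE f_k(\cP_n)\gtrsim(\ln n)^{j-1}$. Finally, a simplex of dimension $j-1$ has $j!$ flags.\qed

\subsection{Proof of Theorem \ref{thm:smooth}}

Write $\theta=qu$ with $q>0$ and $u$ a unit vector in $p^\perp$, so that $\mathrm da=q^{j-2}\dd q\dd u\dd m$. The curvature assumption gives $V\asymp\min\{1,(h/q)^{j/2}\}$. By Lemma \ref{lem:cap}, the region $q\le h$ contributes $O(1)$ to $\int I_n$.

In the region $q>h$, substitute $q=n^{2/j}t$. After division by $n^{(j-2)/j}$, the integrand with respect to $\mathrm dt\dd u\dd m$ is $nI_n(a)t^{j-2}$. By Lemma \ref{lem:cap}, it is at most a constant times
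\[
t^{j-2}(ht)^{-\frac j2}\,\Psi\big((ht)^{-\frac j2}\big)\quad\text{if }m\ge-1,\qquad t^{j-2}h^{-(d+1)}(h/t)^{\frac j2}\,\Psi\big((h/t)^{\frac j2}\big)\quad\text{if }m<-1.
\]
The integrals of these bounds over $t$ are multiples of $h^{1-j}$ and $h^{j-d-2}$. Both are integrable in $m$, since $3\le j\le d$. So we may pass to the limit under the integral.

Fix $t$, $u$ and $m$. Let $x\in\partial K$ have inner normal $u$, principal curvatures $\kappa_i$ and orthonormal principal directions $w_i$, and put $\rho:=|x|$. For $(r,\tau,\zeta)\in\RR\times\RR^{j-2}\times\RR$ define
\[
A(r,\tau,\zeta):=\frac r\rho\,x+\sum_{i=1}^{j-2}\frac{\tau_i\,w_i}{\sqrt{q\rho\kappa_i}}+\frac\zeta q\,u .
\]
Then $|\det A|=(q\rho)^{-j/2}\kappa(x)^{-1/2}$ and $a\cdot A(r,\tau,\zeta)=m'r+\zeta$, where $m':=m/\rho$.

As $n\to\infty$, the second-order expansion of $\partial K$ at $x$ shows that the indicator of $A^{-1}C_0$ converges almost everywhere to that of
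\[
\Lambda:=\{r,\zeta\ge0,\ |\tau|^2\le2r\zeta\}.
\]
Since $K$ lies inside a paraboloid with vertex $x$, all the cones $A^{-1}C_0$ lie in a fixed cone $\{r,\zeta\ge0,\ |\tau|^2\le c'r\zeta\}$. On this cone $|A(r,\tau,\zeta)|\ge r/\rho$ and $|A(r,\tau,\zeta)|\to r$. Furthermore, $A^{-1}x_*/(a\cdot x_*)\to(0,0,1)$. For this limit vector the coordinates that define $\nu$ are non-zero almost everywhere, so $\nu$ converges almost everywhere.

Put $\vartheta:=n|\det A|/N=(t\rho)^{-j/2}\kappa(x)^{-1/2}/N$, which does not depend on $n$. Dominated convergence and \eqref{eq:H} give
\[
nP(a)\to\vartheta\,\widetilde P(m'),\qquad n^{d+1}J_k(a)\to N\vartheta^{d+1}\widetilde J_k(m'),
\]
where, with $y_i=(r_i,\tau^{(i)},\zeta_i)$,
\begin{align*}
\widetilde P(m')&:=\int_\Lambda e^{-r^2/2}G(m'r+\zeta)\dd r\dd\tau\dd\zeta,\\
\widetilde J_k(m')&:=\int_{\Lambda^d}H_k\big(y_1,\dots,y_d;(0,0,1)\big)\prod_{i=1}^de^{-(r_i^2+(m'r_i+\zeta_i)^2)/2}\dd y_i .
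\end{align*}
Consequently,
\[
\lim_{n\to\infty}n^{-\frac{j-2}j}\EE f_k(\cP_n)=\frac{\omega_\ell N}{d!}\iiint\vartheta^{d+1}e^{-\vartheta\widetilde P(m')}\widetilde J_k(m')\,t^{j-2}\dd t\dd m\dd u .
\]
Substitute $t=\rho^{-1}\kappa(x)^{-1/j}(N\vartheta)^{-2/j}$, $\mathrm dm=\rho\dd m'$ and $\mathrm du=\kappa(x)\,\mathcal H^{j-2}(\mathrm dx)$. The limit becomes
\[
\frac{2\omega_\ell\,\Gamma(d-1+\frac2j)}{j\,d!}\int_\RR\frac{\widetilde J_k(m')\dd m'}{\widetilde P(m')^{d-1+2/j}}\;\cdot\;N^{-\frac{j-2}j}\int_{\partial K}\kappa(x)^{\frac1j}|x|^{2-j}\,\mathcal H^{j-2}(\mathrm dx).
\]
Since $N=\alpha(2\pi)^{(j+1)/2}$, this has the asserted form. The constant is positive and finite by Theorem \ref{thm:gen}, because $w_K(t)\asymp t^{2/j}$.\qed

\subsection{Proof of Corollary \ref{cor}}

Equation \eqref{eq:efron} is Efron's identity \cite{Efron}. It gives
\[
\EE\sigma_d(W\setminus\cP_n)=\frac{\sigma_d(W)}{n+1}\,\EE f_0(\cP_{n+1}),
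\]
so (A) follows from Theorems \ref{thm:poly} and \ref{thm:gen}.

For (B), insert the bounds \eqref{eq:BL} with $r=j-1$ into Theorem \ref{thm:gen}. When $j=2$, the cross-section is a segment and Theorem \ref{thm:poly} gives the order $\ln n$. The half-sphere has bounded expected face numbers by \cite{BHRS}.

For (C), we use \cite[Cor.~1.2]{BGT}. It states that the expected volume missed by the convex hull of $n$ uniform points in such a product has order $n^{-2/(D+1)}(\ln n)^{s-1}$. By \eqref{eq:BL} and the monotonicity of $w_K$, we get $w_K(t)\asymp t^{2/(D+1)}(\ln\frac1t)^{s-1}$ as $t\downarrow0$. Now apply Theorem \ref{thm:gen}.\qed

\section{Open problems}\label{sec:open}

The constants in Theorem \ref{thm:poly} are given as finite-dimensional integrals. For $j=d$ and $k=d-1$ they involve the expected volume of a random simplex in a simplex, so a simple general formula is unlikely. The vertex constant may be more accessible, as it is for Euclidean polytopes \cite{BB}.

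\begin{problem}
Find a closed form for $c_{d,j,0}$.
\end{problem}

We have considered expectations only. In the half-sphere the $f$-vector converges in distribution without normalisation \cite{KMTT}. For $j\ge2$ the facets are spread over a growing number of scales, and one expects Gaussian fluctuations.

\begin{problem}
For polyhedral $W$ with $2\le j\le d$, determine the asymptotic variance of $f_k(\cP_n)$ and prove a central limit theorem.
\end{problem}

\end{document}
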